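\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F_\e}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W_\e}
\newcommand{\dO}{d_\Om}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\fl}[1]{\|#1\|_{\mathrm{flat}}}

\title[Discrete screw dislocations through collisions]{Minimising movements for discrete screw dislocations: optimal time steps and motion through collisions}
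\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alicandro, De Luca, Garroni and Ponsiglione derived the motion of screw dislocations along glide directions from a minimising movement scheme on a lattice. They let first the lattice spacing $\e$ and then the time step $\tau$ tend to zero, for well prepared data and before any collision.

We prove convergence in the joint limit, for all data with energy $O(|\log\e|)$ and for all times, through annihilations and exits from the domain. We also find the exact range of parameters in which this holds. For the scheme without localisation it is $\e\ll\tau\ll|\log\e|^{-2}$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the passage from a lattice model of straight screw dislocations to their macroscopic law of motion. According to Cermelli and Gurtin \cite{CG}, a dislocation follows the glide direction along which dissipation is largest. This leads to a differential inclusion driven by the renormalised energy $W$, studied in \cite{BFLM,BvMM}.

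A microscopic derivation was developed by Alicandro, De Luca, Garroni and Ponsiglione \cite{ADGP1,ADGP2,ADGP3}. At each time step $\tau$, one minimises the elastic energy of a lattice of spacing $\e$ plus a crystalline dissipation, among configurations within distance $\delta$ of the previous one. The result closest to ours is \cite[Theorem 4.2]{ADGP3}. It shows that the scheme converges to the inclusion if $\e\to0$ first and $\tau\to0$ afterwards, if the data are well prepared, and as long as the dislocations stay apart from each other and from the boundary. It assumes a $\Gamma$-convergence expansion of the energy, established for particular models in \cite{ADGP1,DL}. Collision times for the continuum system are estimated in \cite{HM}, and a variational description of annihilation and absorption is listed as an open problem in \cite{BvMM}.

Here we remove these restrictions. Let $\e,\tau\to0$ and $\sqrt\tau\le\delta\le\infty$. We show that the scheme converges to the glide dynamics, globally in time and for all data of energy $O(|\log\e|)$, \emph{if and only if}
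\[
\e/\tau\to0\qquad\text{and}\qquad\min\{\delta,\sqrt\tau\,|\log\e|\}\to0
\]
(Theorems \ref{main} and \ref{sharp}). When the first condition fails, dislocations can be pinned by the lattice. When the second fails, they can jump by nucleating a chain of dipoles. For fixed small $\delta$ and before collisions, the first condition is enough (Theorem \ref{local}). The limit evolution is continuous through collisions, and it solves the inclusion of \cite{ADGP3} whenever all Burgers vectors are $\pm1$. In general it may contain clusters of weight $z$, which consist of exactly $z^2$ dislocations and have mobility $z^{-2}$.

We treat every complex lattice and every simply connected Lipschitz domain, and we prove the energy expansion instead of assuming it. Unlike \cite{ADGP3}, we need the potentials to be smooth and nondegenerate at their wells. The piecewise quadratic and $XY$ potentials have this property.

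Our model is the theory of the Ginzburg--Landau heat flow. There, the law for vortices of multiple degree is due to Bethuel, Orlandi and Smets \cite{BOS}. The idea of crossing collisions by bounding the excess energy with the logarithm of the slope is due to Serfaty \cite{Se}. We also use the ball construction \cite{Je,Sa}, coercivity of the excess energy as in \cite{JS}, and the energy--dissipation method of \cite{SS}. Pinning thresholds for minimising movements are discussed in \cite{ABZ,Br}, and the observation that a dipole can lower the dissipation is \cite[Example 3.1]{ADGP3}.

Two points are specific to the lattice scheme. One step gains an energy of order $\tau$, far below the error of a $\Gamma$-expansion. We therefore compare a configuration with exact lattice translates of its own cores, whose energies cancel (Lemma \ref{trans}). Moreover, the dissipation controls the displacement only through the number of dislocations, and we bound this number by the energy released in the next step (Proposition \ref{cores}).

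\section{The discrete model}

We recall the setting of \cite{ADGP3}. We work along a sequence $\e\to0$ and often omit the index $\e$. We write $a\ll b$ for $a/b\to0$. The constants $c,C>0$ do not depend on $\e$; in statements made up to a subsequence, they may depend on the subsequence.

\subsection{The lattice and the reference configuration}
Let $\Lambda$ be a finite union of translates of a Bravais lattice $\Lambda_B\subset\R^2$ with cell $Y$, and let $\mathcal T$ be a periodic triangulation with vertex set $\Lambda$. Its edges, the \emph{bonds} $b=(i,j)$, carry a periodic orientation. A bond is identified with its midpoint in expressions such as $b\in A$.

Let $\Om$ be a bounded, simply connected Lipschitz domain, and put $\dO=\dist(\cdot,\partial\Om)$. The crystal $\Om_\e$ consists of the triangles of $\e\mathcal T$ contained in $\overline\Om$.

\subsection{Strains and dislocation measures}
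For a real function $u$ on the vertices of $\Om_\e$, let $du_b=u(j)-u(i)$, and let $\beta_b(u)\in(-\frac12,\frac12]$ be its representative modulo $1$. The circulation $\alpha_u(T)$ of $\beta(u)$ around a triangle lies in $\{-1,0,1\}$. We set
\[
\mu(u)=\sum_T\alpha_u(T)\,\delta_{x_T},
\]
where $x_T$ is the barycentre of $T$. This differs from \cite{ADGP3} by an irrelevant sign.

Let $\A$ be the set of finite sums $\nu=\sum_jz_j\delta_{a_j}$ with distinct $a_j\in\Om$ and $z_j\in\Z\setminus\{0\}$. Let $X_\e\subset\A$ consist of those with weights $\pm1$ at barycentres. Put
\[
|\nu|=\sum_j|z_j|,\qquad\NN(\nu)=\sum_jz_j^2,\qquad\rho(\nu)=\min\big(\{|a_j-a_k|:j\ne k\}\cup\{\dO(a_j)\}\big),
\]
with $\rho(0)=1$. We call $\nu$ \emph{simple} if all $|z_j|=1$. The flat norm $\fl\nu$ is the supremum of $\int f\,d\nu$ over $1$-Lipschitz functions vanishing on $\partial\Om$. The sets $\{\nu\in\A:|\nu|\le n\}$ are flat compact. Testing with $\sum_j\operatorname{sign}(z_j)(\rho(\nu)/2-|\cdot-a_j|)_+$ shows that, in $\A$,
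\begin{equation}\label{mass}
\fl{\nu'-\nu}<\rho(\nu)/2\quad\Longrightarrow\quad|\nu'|\ge|\nu|.
\end{equation}

\subsection{The energy functionals}
Let $(g_b)$ be a $\Lambda_B$-periodic family of continuous, $1$-periodic potentials vanishing on $\Z$. We assume that each bond is either \emph{inactive}, meaning $g_b\equiv0$ (and then $c_b:=0$), or \emph{active}, meaning
\[
g_b>0\text{ off }\Z,\qquad g_b\in C^3\text{ near }0,\qquad c_b:=\tfrac12g_b''(0)>0.
\]
Each triangle is assumed to have at least two active bonds. Define
\[
F_\e(u,A)=\sum_{b\in A}g_b(du_b),\qquad F_\e(u)=F_\e(u,\overline\Om),\qquad\F(\mu)=\inf_{\mu(u)=\mu}F_\e(u).
\]
There is $s_0>0$ such that every active bond satisfies
\begin{equation}\label{convex}
g_b(t)\ge g_b(s)+g_b'(s)(t-s)+c(t-s)^2\qquad\text{for }|s|\le s_0,\ |t|\le\tfrac12 .
\end{equation}

An active bond with $|\beta_b(u)|\ge\frac14$ is called \emph{strained}. It carries energy at least $c$, and every triangle with $\alpha_u\neq0$ has one. Hence $|\mu|\le C\F(\mu)$. We write $|\cdot|_A$ for the $\ell^2$ norm over the active bonds in $A$. In a triangle with $\alpha_u=0$, the strains of two bonds determine the third.

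\subsection{Harmonic coordinates}
Let $\ell_b=j-i$. The macroscopic elasticity matrix is given by
\[
Q\xi\cdot\xi=\min_{\chi\text{ periodic}}\frac1{|Y|}\sum_{b\in Y}c_b(\xi\cdot\ell_b+d\chi_b)^2 .
\]
It is positive definite, because the active bonds connect $\Lambda$. A linear change of variables and a division of the energy by $\sqrt{\det Q}$ reduce $Q$ to the identity, as in \cite[Section 2.1]{ADGP3}. They preserve the class of models, and \emph{we assume $Q=I$ from now on}.

Let $\xi^\perp$ be the counter-clockwise rotation of $\xi$ by $\pi/2$, and let $T^l_b,T^r_b$ be the triangles to the left and right of $b$. We use the classical harmonic realisation of a periodic graph (see \cite{KS}) together with its dual.

\begin{lemma}\label{harm}
There are points $\hat\imath\ne0$ and $\hat T$, with $\hat\imath-i$ and $\hat T-x_T$ periodic, such that the vectors $\hat\ell_b=\hat\jmath-\hat\imath$ satisfy
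\[
\sum_{b\in Y}c_b\,\hat\ell_b\otimes\hat\ell_b=|Y|\,I,\qquad\hat T^l_b-\hat T^r_b=c_b\,\hat\ell_b^\perp .
\]
\end{lemma}

\begin{proof}
The minimiser defining $Q$ has the form $\xi\cdot\chi$. Put $\hat\imath=i+\chi(i)$, adding a constant so that $\hat\imath\neq0$ for all $i$. This gives the first identity. The Euler--Lagrange equation says that the outgoing vectors $c_b\hat\ell_b$ at each vertex sum to zero. So the second identity defines $\hat T$, and $\hat T-Ax_T$ is periodic for some matrix $A$.

Multiply the identity $\sum_{b\subset\partial T}\pm\hat\ell_b=0$ by $p\cdot\hat T$ and sum over $T\subset B_R$. The interior bonds give $\sum c_b(p\cdot\hat\ell_b^\perp)\hat\ell_b=-|B_R|p^\perp+O(R)$. The boundary bonds give $|B_R|(A^Tp)^\perp+O(R)$. Hence $A=I$.
\end{proof}

We use the same symbols on $\e\mathcal T$, scaled by $\e$. Thus $\sum_bc_b(\xi(b)\cdot\hat\ell_b)^2$ is a Riemann sum for $\int|\xi|^2$. For a function $\Theta$ vanishing within $C\e$ of $\partial\Om$, put $\sigma_b=\Theta(\hat T_b^l)-\Theta(\hat T_b^r)$. Then $\sigma$ vanishes on inactive bonds, and
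\begin{equation}\label{parts}
\sum_b\sigma_b\beta_b(u)=\sum_T\Theta(\hat T)\alpha_u(T),\qquad\sigma_b=-c_b\nabla^\perp\Theta(b)\cdot\hat\ell_b+O(\e^2|\nabla^2\Theta|),
\end{equation}
the second formula holding where $\Theta$ is smooth.

\section{Renormalised energy and energy expansion}

In this section we prove an expansion of $\F$ which remains valid when the dislocations approach each other or the boundary. All measures called $\nu$ have bounded mass.

\subsection{Renormalised energy}
Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Om$. For $\nu=\sum z_j\delta_{a_j}$ define
\[
\psi_\nu=\sum_kz_kG(\cdot,a_k),\qquad h_j=\psi_\nu+\frac{z_j}{2\pi}\log|\cdot-a_j|,\qquad W(\nu)=\sum_jz_jh_j(a_j).
\]
This is the renormalised energy of \cite{BBH,ADGP3}, and $\nabla_{a_j}W=2z_j\nabla h_j(a_j)$. We write $W_O$ for the same quantity in another simply connected domain $O$. In the plane we take $G(x,y)=-\frac1{2\pi}\log|x-y|$.

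Let $\rho=\rho(\nu)$, $\lambda=\dist(\cdot,\partial\Om\cup\supp\nu)$ and $\omega=\sum_j|\nabla G(\cdot,a_j)|$. We have $G(\cdot,a)=-\frac1{2\pi}\log|f|$ for a Riemann map $f$. Koebe's theorems \cite[Chapter 1]{Po}, applied to $f$ and to $\log f$, give the following standard bounds. First,
\begin{equation}\label{green}
G(x,y)=\frac1{2\pi}\log^+\frac{\dO(x)}{|x-y|}+O(1),\qquad G(x,y)\le C\Big(\frac{\dO(x)}{|x-y|}\Big)^{1/2},
\end{equation}
the latter for $|x-y|\ge\dO(x)/2$. Second, $\omega$ varies by a bounded factor on each ball $B_{\lambda(y)/2}(y)$, and
\begin{equation}\label{koebe}
|\nabla\psi_\nu|+\lambda|\nabla^2\psi_\nu|\le C\omega\le C/\lambda,\qquad|\psi_\nu|\le C\dO\,\omega .
\end{equation}
In particular $|\nabla h_j|\le C/\rho$ on $B_{\rho/2}(a_j)$. Since $\int_{\{G(\cdot,a)<t\}}|\nabla G(\cdot,a)|^2=t$, these bounds also give
\begin{equation}\label{layer}
\int_{\{\dO<s\}}\omega^2\le C(s/\rho)^{1/2}\quad(s\le\rho/2),\qquad\int_{\{s<\lambda<2s\}}\omega^2\le C\quad(s>0).
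\end{equation}

For estimates up to bounded errors we use the energy truncated at scale $r$,
\[
\E_r(\nu)=\frac1{2\pi}\sum_{j,k}z_jz_k\log^+\frac{\dO(a_j)}{\max\{|a_j-a_k|,r\}}=\frac1{2\pi}\int_r^\infty q_\nu(s)\frac{ds}s,
\]
where $q_\nu(s)$ is the sum of $z_jz_k$ over the pairs with $|a_j-a_k|<s<\dO(a_j)$. The kernel is $C/r$-Lipschitz and vanishes when either point is on $\partial\Om$. Therefore
\begin{equation}\label{Elip}
|\E_r(\nu)-\E_r(\nu')|\le\frac Cr\fl{\nu-\nu'},\qquad|\E_r(\nu)-\E_{r'}(\nu)|\le C\Big|\log\frac r{r'}\Big|.
\end{equation}
Moreover $q_\nu=\NN(\nu)$ on $(0,\rho)$, and by \eqref{green}
\begin{equation}\label{EW}
\E_r(\nu)=\frac{\NN(\nu)}{2\pi}\log\frac1r+W(\nu)+O(1)\qquad\text{for }r\le\rho .
\end{equation}

Fix $\theta\in(0,\frac13]$. Call $s$ \emph{regular} if none of the numbers $|a_j-a_k|$, $\dO(a_j)$ lies in $[\theta s,s/\theta]$. The other scales have bounded measure with respect to $ds/s$. At a regular scale, $|a_j-a_k|<s$ is an equivalence relation, and $q_\nu(s)$ is the sum of the squared total weights of the classes at distance more than $s$ from $\partial\Om$.

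\subsection{Lower bounds}

\begin{lemma}\label{annulus}
Let $C\e\le s<R$ and $B_R(a)\subset\Om$. If $\mu(u)$ has no atom in $B_R(a)\setminus B_s(a)$ and $z=\mu(u)(B_s(a))$, then
\[
F_\e(u,B_R(a)\setminus B_s(a))\ge\frac{|z|}{2\pi}\log\frac Rs-C|z|\frac\e s .
\]
\end{lemma}

\begin{proof}
We may assume that $z\ne0$ and that $(R-s)/\e$ is large. Let $s'=s+C\e$, $R'=R-C\e$ and
\[
\Theta=\frac{\operatorname{sign}z}{2\pi}\log^+\frac{R'}{\max\{|\cdot-a|,s'\}}.
\]
The associated $\sigma$ is small and supported in the annulus. By \eqref{convex} at the point $\sigma_b/c_b$,
\[
g_b(\beta_b)\ge2\sigma_b\beta_b-\sigma_b^2/c_b-C|\sigma_b|^3
\]
on active bonds. By \eqref{parts}, the sum is at least $\frac{2|z|-1}{2\pi}\log\frac{R'}{s'}-C\e/s$.
\end{proof}

\begin{lemma}\label{balls}
Let $F_\e(u)\le K|\log\e|$, let $\e^{3/5}\le r\le1$, and let $V$ be $\Om$ or a disc in $\Om$. Let $M$ be the number of strained bonds in $V$. For small $\e$ there is $\nu\in\A$, with $|\nu|\le C$, at distance at most $r$ from $\mu(u)$ in the flat norm of $V$, such that
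\[
F_\e(u,V)\ge cM+\frac{|\nu|}{2\pi}\log\frac r\e-C .
\]
The constants depend only on the model and on $K$.
\end{lemma}

\begin{proof}
Discard the atoms within $C\e$ of $\partial V$, at flat cost $C\e|\log\e|\ll r$. We may assume $M\ge1$. Centre a ball of radius $L\e$ at each strained bond in $V$, with $L$ large. These balls cover the remaining atoms and contain energy at least $c_0M$.

Apply the ball construction of \cite{Je,Sa}. Intersecting balls are replaced by one ball containing them, whose radius is the sum of their radii; between mergings, all radii grow like $e^t$. Stop at the time $t_*$ when the radii sum to $cr/M$. Since $M\le C|\log\e|$,
\[
t_*=\log\frac{cr}{L\e M^2}\ge\frac13|\log\e| .
\]
Let $\nu$ place the total weight of each final ball contained in $V$ at its centre. There are at most $2M$ atoms to move, so the flat error is at most $r$ if $c$ is small.

The growth produces at most $2M$ disjoint annuli. A ball formed from $k$ initial balls has radius at least $kL\e$ and weight at most $2k$ in modulus. So Lemma \ref{annulus}, with the outer radius reduced by $C\e$, has error at most $C/L$ on each annulus. At every time, the moduli of the weights of the balls inside a final ball add up to at least the modulus of its weight. Hence
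\[
F_\e(u,V)\ge c_0M+\frac{|\nu|}{2\pi}t_*-\frac{CM}L .
\]
For $L$ large this gives $|\nu|\le6\pi K$. The term $|\nu|\log M$ is then absorbed by a fraction of $c_0M$ and a constant.
\end{proof}

We now define a reference displacement for $\nu$ with $\rho\gg\e$. Let $U_\nu$ be an $\R/\Z$-valued function with $\nabla U_\nu=-\nabla^\perp\psi_\nu$. Set $u^\nu(i)=U_\nu(p_i)$, with an arbitrary value if $p_i$ is an atom. Here $p_i=\hat\imath$ if $\dO(i)\ge C\e$. Otherwise $p_i$ is a point with $|p_i-i|\le C\e$ and $\dO(p_i)\ge\e$. Since $\Om$ is Lipschitz, neighbouring points $p_i$ in this layer are joined by curves of length $C\e$ at distance $c\e$ from $\partial\Om$. By \eqref{koebe} and \eqref{layer},
\begin{equation}\label{ansatz}
\begin{gathered}
\beta_b(u^\nu)=\nabla U_\nu(b)\cdot\hat\ell_b+O(\e^2\omega/\lambda)\quad\text{if }\lambda(b)\ge C\e,\\
\sum_{\dO(b)\le C\e}\beta_b(u^\nu)^2=o(1).
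\end{gathered}
\end{equation}
Thus $\mu(u^\nu)$ is carried by the balls $B_{C\e}(a_j)$, with total weights $z_j$. Write $\Om^r=\overline\Om\setminus\bigcup_jB_r(a_j)$.

\begin{lemma}\label{outer}
If $\e\ll r\ll\rho(\nu)$, then
\[
F_\e(u^\nu,\Om^r)=\frac{\NN(\nu)}{2\pi}\log\frac1r+W(\nu)+o(1).
\]
If also $\fl{\mu(u)-\nu}+\e|\mu(u)|\ll r$, then
\[
F_\e(u,\Om^r)\ge F_\e(u^\nu,\Om^r)+c\,|\beta(u)-\beta(u^\nu)|^2_{\Om^r}-o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{koebe} and \eqref{ansatz}, $F_\e(u^\nu,\Om^r)$ differs from $\int_{\Om^r}|\nabla\psi_\nu|^2$ by at most
\[
o(1)+C\int_{\Om^r}\min\{1,\e/\lambda\}\,\omega^2\le o(1)+C\big(\e/r+(\e/\rho)^{1/2}\big).
\]
Here we summed \eqref{layer} over dyadic scales. Integration by parts gives the first claim.

For the second, let $\Theta=\psi_\nu$ on $\{\lambda\ge3r\}$. Near $\partial\Om$, cut $\psi_\nu$ off so that $\Theta=0$ on $\{\dO\le r\}$. In $B_{3r}(a_j)$ take
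\[
\Theta=-\frac{z_j}{2\pi}\log\max\{|\cdot-a_j|,r+C\e\}+h_j(a_j)+\zeta\,(h_j-h_j(a_j)),
\]
where $\zeta$ is a cut-off vanishing on $B_{2r}(a_j)$. Then $\Theta$ is $C/r$-Lipschitz and $\sigma$ is supported in $\Om^r$. Put $\beta^\nu=\beta(u^\nu)$. We have
\[
|g'(\beta^\nu)-2\sigma|_{\Om^r}^2=o(1).
\]
Indeed, by \eqref{parts} and \eqref{koebe}--\eqref{layer}, the region $\{\lambda\geq 3r\}$ contributes $C\int(\e/\lambda)^2\omega^2=o(1)$, the boundary layer $C(r/\rho)^{1/2}$, and the balls $B_{3r}(a_j)$ at most $C(r^2/\rho^2+\e/r)$.

Now sum \eqref{convex} with $s=\beta^\nu_b$ and $t=\beta_b(u)$ over $\Om^r$, and use Young's inequality. It remains to observe that, by \eqref{parts},
\[
\Big|\sum_b\sigma_b(\beta_b(u)-\beta_b^\nu)\Big|\le\frac Cr\big(\fl{\mu(u)-\nu}+\e|\mu(u)|+\e\big)=o(1).\qedhere
\]
\end{proof}

\begin{corollary}\label{rough}
If $F_\e(u)\le K|\log\e|$ and $\fl{\mu(u)-\nu}+\e^{3/5}\ll r\ll\rho(\nu)$, then
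\[
F_\e(u)\ge c|\mu(u)|+\frac{|\nu|}{2\pi}\log\frac r\e+\E_r(\nu)-C .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{balls} in $B_r(a_j)$ at scale $r/4$. Testing with $(r-|\cdot-a_j|)_+$ shows that the resulting measure has mass at least $|z_j|$. Add Lemma \ref{outer} and use \eqref{EW}. The quadratic term controls the number of strained bonds in $\Om^r$, since $\beta(u^\nu)\to0$ uniformly there.
\end{proof}

\subsection{The expansion}
On the unscaled lattice let $u^\pm(i)=\pm\frac1{2\pi}\arg\hat\imath$, and define the core energies
\[
\gamma_\pm=\inf_v\lim_{R\to\infty}\Big(F_1(u^\pm+v,B_R)-\frac1{2\pi}\log R\Big),
\]
where $v$ is finitely supported. The limit exists by the Riemann sum estimate above, with error $O(1/R)$ once $B_{3R/4}$ contains the support of $v$. Put $L_n=\frac n{2\pi}|\log\e|$. For simple $\nu=\sum_{j=1}^nd_j\delta_{a_j}$ put
\[
\WW(\nu)=L_n+W(\nu)+\sum_j\gamma_{d_j}.
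\]

\begin{proposition}\label{expansion}
The numbers $\gamma_\pm$ are finite. Let $\nu=\sum_{j=1}^nd_j\delta_{a_j}$ be simple, possibly depending on $\e$, with $\rho=\rho(\nu)\ge c\sqrt\e$.
\begin{itemize}
\item[(i)] There is $u$ with $\fl{\mu(u)-\nu}\le\e^{3/5}$ and $F_\e(u)\le\WW(\nu)+o(1)$.
\item[(ii)] Let $\fl{\mu(u)-\nu}\ll\rho$ and $F_\e(u)\le\WW(\nu)+C$. Up to a subsequence, there are $\nu'=\sum d_j\delta_{x_j}$ with $|x_j-a_j|\ll\rho$, and $\e\ll r\ll\sqrt\e$, with the following properties. The atoms of $\mu(u)$ in $B_r(x_j)$ lie in $B_{C\e}(x_j)$ and have total weight $d_j$. With $\Om^r$ referring to $\nu'$,
\[
F_\e(u)\ge\WW(\nu)+c\,|\beta(u)-\beta(u^{\nu'})|^2_{\Om^r}-o(1).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $|\nabla W|\le C/\rho$, displacements of size $o(\rho)$ change $W$ by $o(1)$.

(i) We may assume $a_j\in\e\Lambda_B$. Take $u=u^\nu+\sum_jv_j((\cdot-a_j)/\e)$ with fixed, finitely supported $v_j$. On $B_{R\e}(a_j)$, the differences of $u^\nu$ and of the rescaled $u^{d_j}$ agree modulo $1$ up to $O(\e/\rho)$. Let $R\to\infty$ slowly and use Lemma \ref{outer} with $r=R\e$. We find that $F_\e(u)-L_n-W(\nu)$ tends to the sum of the limits appearing in the definition of $\gamma_{d_j}$. Also $\fl{\mu(u)-\nu}=O(\e)$. Corollary \ref{rough} bounds these limits from below independently of $v_j$, so $\gamma_\pm$ are finite. A diagonal argument gives (i).

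(ii) Choose $r_0$ with $\fl{\mu(u)-\nu}+\e^{3/5}\ll r_0\ll\rho$. Since $\WW(\nu)=\E_\e(\nu)+O(1)$, Corollary \ref{rough} gives $|\mu(u)|\le C$. Along a subsequence, the atoms of $\mu(u)$ form groups of diameter $O(\e)$ at mutual distances $\gg\e$. Delete the groups within $O(\e)$ of $\partial\Om$, and collapse each other group to a nearby point of $\e\Lambda_B$. This gives $\nu'\in\A$ with $\fl{\mu(u)-\nu'}=O(\e)$ and $\rho(\nu')\gg\e$.

We claim that $|\nu'|=n$. By \eqref{mass}, $|\nu'|\ge n$. The same inequality, applied after collapsing classes, gives $q_{\nu'}(s)\ge n$ at all regular scales $s\le r_0$. Suppose $|\nu'|>n$. Then $q_{\nu'}\ge n+1$ below $s_1=\min\{\rho(\nu'),r_0\}$. Let $s_2=\e(s_1/\e)^{1/(2n+2)}$. Lemma \ref{outer} for $\nu'$ with radius $s_2$, together with \eqref{Elip}, gives
\begin{align*}
F_\e(u)\ge\E_{s_2}(\nu')-C&\ge\E_{r_0}(\nu)+\frac n{2\pi}\log\frac{r_0}{s_2}+\frac1{2\pi}\log\frac{s_1}{s_2}-C\\
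&=\E_\e(\nu)+\frac1{4\pi}\log\frac{s_1}\e-C .
\end{align*}
This contradicts the energy bound. Hence $\nu'=\sum d_j\delta_{x_j}$ with $|x_j-a_j|\ll\rho$.

Let $R_1\to\infty$ so slowly that $R_1^2\e\ll\sqrt\e$ and $B_{R_1^2\e}(x_j)$ contains only the group at $x_j$. Lemma \ref{annulus} in the balls $B_{R_1\e}(x_j)$ and Lemma \ref{outer} outside them give $|\beta(u)-\beta(u^{\nu'})|_{\Om^{R_1\e}}\le C$. So there is $R\in[8R_1,R_1^2/2]$ for which this norm is $o(1)$ on all the annuli $B_{2R\e}(x_j)\setminus B_{R\e/4}(x_j)$.

Rescale around $x_j$. The annulus contains no dislocation, and $u$ and $u^{d_j}$ have the same circulation around it. Thus $u=u^{d_j}+f$ modulo $1$ there, with $df=o(1)$ in $\ell^2$. Subtract the mean of $f$ from $u$, and cut $f$ off between the radii $R/2$ and $3R/4$. By Poincar\'e's inequality the energy in $B_R$ changes by $o(1)$. The resulting function is a competitor for $\gamma_{d_j}$, so
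\[
F_\e(u,B_{R\e}(x_j))\ge\frac1{2\pi}\log R+\gamma_{d_j}-o(1).
\]
Adding Lemma \ref{outer} with $r=R\e$ completes the proof.
\end{proof}

For fixed $\nu$, this yields the two $\Gamma$-convergence inequalities assumed in \cite{ADGP3}, with one core energy for each sign.

\section{Discrete gradient flow of $\F$}

We now introduce the scheme and describe the configurations from which one step releases little energy.

\subsection{Dissipations}
Let $\phi$ be any norm on $\R^2$; glide directions correspond to a crystalline norm. A \emph{connection} between $\mu,\nu\in\A$ is a finite family of pairs $(p_l,q_l)$ in $\overline\Om$ such that, as measures on $\Om$,
\[
\sum\delta_{p_l}=\mu^++\nu^-,\qquad\sum\delta_{q_l}=\mu^-+\nu^+.
\]
The dissipation $D_\phi(\mu,\nu)$ is the minimum of $\sum\phi^2(p_l-q_l)$ over all connections. By Kantorovich duality, $\fl{\mu-\nu}$ is the minimum of $\sum|p_l-q_l|$. At most $|\mu|+|\nu|$ pairs are needed, so
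\begin{equation}\label{diss}
cD_\phi(\mu,\nu)\le\fl{\mu-\nu}^2\le C(|\mu|+|\nu|)\,D_\phi(\mu,\nu).
\end{equation}
We write $\Psi=(\phi^2/2)^*$ for the Legendre transform of $\phi^2/2$.

\subsection{The minimising movement scheme}
Let $\tau=\tau_\e\to0$ and $\delta=\delta_\e\in[\sqrt\tau,\infty]$.

\begin{definition}
A solution of the discrete gradient flow is a sequence $(\mu_k)_{k\ge0}$ in $X_\e$ such that
\[
\mu_k\in\operatorname{argmin}\Big\{\F(\mu)+\frac{D_\phi(\mu,\mu_{k-1})}{2\tau}:\ \mu\in X_\e,\ \fl{\mu-\mu_{k-1}}\le\delta\Big\}.
\]
We put $\mu_\e(t)=\mu_{\lfloor t/\tau\rfloor}$.
\end{definition}

Nothing below changes if the constraint uses an equivalent norm. This covers the convention of \cite{ADGP3} and our normalisation of $Q$. Define the \emph{discrete slope} $S(\mu)\ge0$ by
\[
\tau S(\mu)=\max\Big\{\F(\mu)-\F(\mu')-\frac{D_\phi(\mu',\mu)}{2\tau}:\ \mu'\in X_\e,\ \fl{\mu'-\mu}\le\delta\Big\}.
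\]
The energy released in step $k$ is then
\begin{equation}\label{drop}
\Delta_k:=\F(\mu_{k-1})-\F(\mu_k)=\frac{D_\phi(\mu_k,\mu_{k-1})}{2\tau}+\tau S(\mu_{k-1}).
\end{equation}

\subsection{Configurations with small slope}
In this subsection $\e\ll\tau$, and every $\mu\in X_\e$ under study satisfies $\F(\mu)\le K|\log\e|$. We fix $u$ with $\mu(u)=\mu$ and $F_\e(u)\le\F(\mu)+\e$. The integer $\bar n$ exceeds $2\pi K$ and the bound on $|\nu|$ in Lemma \ref{balls}.

\begin{proposition}\label{cores}
{\rm(i)} For small $\e$, every $\mu$ satisfies $|\mu|\le C(1+\tau S(\mu))$. Moreover, for some $n\le\bar n$,
\[
\F(\mu)\ge L_n-C|\log\tau|,\qquad\F(\mu)-\tau S(\mu)\le L_n+C|\log\tau| .
\]
{\rm(ii)} If $\tau S(\mu)\to0$, then up to a subsequence there is a simple $\nu=\sum_{i=1}^nd_i\delta_{x_i}$, $n\le\bar n$, with
\begin{equation}\label{core}
\rho(\nu)\ge\sqrt\tau/C,\qquad\supp\mu\subset\bigcup_iB_{C\e}(x_i),\qquad\mu(B_{C\e}(x_i))=d_i .
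\end{equation}
Furthermore $\F(\mu)=\WW(\nu)+o(1)$, and $|\beta(u)-\beta(u^\nu)|_{\Om^r}\to0$ for some $r\ll\sqrt\tau$.
\end{proposition}

\begin{proof}
By a contradiction argument, it suffices to prove (i) along a subsequence of an arbitrary sequence of configurations. Apply Lemma \ref{balls} at scale $\e^{3/5}\ll\sqrt\tau$. Along a subsequence, merge atoms at mutual distance $o(\sqrt\tau)$ and delete those at distance $o(\sqrt\tau)$ from $\partial\Om$. We obtain $\nu=\sum z_j\delta_{a_j}$ and $r$ with
\[
n:=|\nu|\le\bar n,\qquad\rho(\nu)\ge c\sqrt\tau,\qquad\fl{\mu-\nu}+\e^{3/5}\ll r\ll\sqrt\tau .
\]
Let $H=\frac n{2\pi}\log\frac{\sqrt\tau}\e+\E_{\sqrt\tau}(\nu)$, so that $|H-L_n|\le C|\log\tau|$. Corollary \ref{rough} gives
\begin{equation}\label{low}
\F(\mu)\ge H+c|\mu|+\frac{\NN(\nu)-n}{2\pi}\log\frac{\sqrt\tau}r-C .
\end{equation}

Split each $z_j\delta_{a_j}$ into $|z_j|$ unit atoms, spaced at a small fixed multiple of $\sqrt\tau$. By Proposition \ref{expansion}(i), \eqref{Elip} and \eqref{EW}, this produces an admissible competitor of energy at most $H+C$. By \eqref{diss} its dissipation is at most $C\tau$. Hence $\F(\mu)\le H+\tau S(\mu)+C$. Together with \eqref{low}, this proves (i).

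If $\tau S(\mu)\to0$, the same two bounds force $\NN(\nu)=n$. So $\nu$ is simple and $F_\e(u)\le\WW(\nu)+C$. Proposition \ref{expansion}(i) now gives a competitor at flat distance $o(\sqrt\tau)$ from $\mu$, whence $\F(\mu)\le\WW(\nu)+o(1)$. Thus the quadratic term in Proposition \ref{expansion}(ii) tends to zero. In particular there are no strained bonds in $\Om^r$. Replacing $\nu$ by $\nu'$ proves (ii).
\end{proof}

Arguing by contradiction once more, we obtain $\eta_1>0$ and $C$ such that, for small $\e$, every $\mu$ with $\tau S(\mu)\le\eta_1$ satisfies \eqref{core} and
\begin{equation}\label{FE}
|\mu|\le C,\qquad|\F(\mu)-\E_\e(\nu)|\le C .
\end{equation}
We call the $x_i$ the \emph{cores} of $\mu$. They are determined up to $O(\e)$. For a set $I$ of indices, put $z_I=\sum_{i\in I}d_i$.

The next lemma computes the force on a group of cores at any scale.

\begin{lemma}\label{trans}
Let $\tau S(\mu)\to0$, and let $c\sqrt\tau\le s\le1$. Assume that, under a rescaling $y=(x-x_*)/s$, the domain $\Om$ converges to $O$, where $O$ is $\Om$ itself (with $s=1$, $x_*=0$), the plane, or the epigraph of a Lipschitz function. Assume that the cores with indices in $I_j$ converge to distinct points $y_j\in O$, $j=1,\dots,p$, and that all other cores go to infinity. Let $\nabla_jW_O$ be the gradient of $W_O(\sum z_{I_j}\delta_{y_j})$ in $y_j$. If $\e\ll ts\ll\sqrt\tau$, then for all $w_1,\dots,w_p\in\R^2$,
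\[
\tau S(\mu)\ge-t\Big(\sum_jw_j\cdot\nabla_jW_O+o(1)\Big)-\frac{t^2s^2}{2\tau}\Big(\sum_j\#I_j\,\phi^2(w_j)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Work in the rescaled variables, where the lattice spacing is $\e'=\e/s\ll t\ll1$. Away from the $y_j$, the field $\nabla\psi_\nu$ converges locally smoothly to $\nabla\psi$, where $\psi=\sum z_{I_j}G_O(\cdot,y_j)$. For the plane this follows from \eqref{koebe}. For an epigraph it follows from Carath\'eodory's kernel theorem and the second bound in \eqref{green}. Put $\xi=-\nabla^\perp\psi$. By Proposition \ref{cores}(ii), on compact subsets of $O\setminus\{y_1,\dots,y_p\}$,
\begin{equation}\label{strong}
\sum_b|\beta_b(u)-\xi(b)\cdot\hat\ell_b|^2\to0 .
\end{equation}

We move each group separately. Let $\zeta$ be a smooth cut-off, equal to $1$ near $y_j$ and supported in a small disc. Choose $m\in\e'\Lambda_B$ with $m=tw_j+O(\e')$. For a vertex $i$ near $\supp\nabla\zeta$, let $f(i)$ be the sum of $\beta=\beta(u)$ along a path of $O(t/\e')$ bonds from $i$ to $i-m$. We choose these paths periodically. There are no dislocations in this region, so $df_b=\beta_{b-m}-\beta_b$. By \eqref{strong} and Minkowski's inequality,
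\begin{equation}\label{lift}
\sum_i\e'^2\,|f(i)+m\cdot\xi(i)|^2=o(t^2),\qquad\max|f|=o(t/\e').
\end{equation}

Set $u'(i)=u(i)+\zeta(\hat\imath)f(i)$ in this region, $u'(i)=u(i-m)$ where $\zeta=1$, and $u'=u$ where $\zeta=0$. These definitions agree modulo $1$. With bars denoting averages over the endpoints of a bond, the new strain is
\[
\beta_b'=(1-\bar\zeta_b)\beta_b+\bar\zeta_b\beta_{b-m}+\bar f_b\,d\zeta_b .
\]
It tends uniformly to zero in the transition region. Therefore $\mu(u')$ is obtained from $\mu$ by translating the group by $m$.

Let $\tilde\beta_b$ be the convex combination in the last formula. Since $g_b$ is convex and $C^2$ near zero, a shift of the summation index gives
\[
F_\e(u')-F_\e(u)\le\sum_b(\bar\zeta_{b+m}-\bar\zeta_b)\,g_b(\beta_b)+\sum_bg_b'(\tilde\beta_b)\,\bar f_b\,d\zeta_b+O(t^2).
\]
Only bonds near $\supp\nabla\zeta$ contribute. By \eqref{strong}, \eqref{lift} and Lemma \ref{harm}, the right-hand side equals
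\[
\int\big((m\cdot\nabla\zeta)|\xi|^2-2(\xi\cdot\nabla\zeta)(m\cdot\xi)\big)+o(t).
\]
The tensor $|\xi|^2I-2\xi\otimes\xi$ is divergence free away from $y_j$. Computing its flux through a small circle shows that the integral is $2z_{I_j}\,m\cdot\nabla h_j(y_j)=m\cdot\nabla_jW_O$.

Return to the original variables, and let $\mu'$ be the configuration with all groups moved. Within each core of $\mu$ and of $\mu'$, pair off all atoms but one; then join the remaining atoms of corresponding cores. Since $\e\ll ts$,
\[
D_\phi(\mu',\mu)\le t^2s^2\Big(\sum_j\#I_j\,\phi^2(w_j)+o(1)\Big).
\]
Also $\fl{\mu'-\mu}\le Cts\ll\delta$. The definition of $S$ gives the claim.
\end{proof}

\begin{proposition}\label{equil}
There are $\eta_2\in(0,\eta_1]$, $\theta>0$ and a finite set $\Gamma\subset\R$ with the following properties.

{\rm(i)} Let $\e$ be small, $\tau S(\mu)\le\eta_2$ and $R=(2+S(\mu))^{-1/2}$. Then $\dO(x_i)\ge\theta R$ for all cores. If a set $I$ of cores has distance $\ell$ from the other cores and from $\partial\Om$, and $\diam I\le\theta\min\{R,\ell\}$, then $z_I^2=\#I$. Moreover,
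\begin{gather}
\F(\mu)=\frac n{2\pi}\log\frac r\e+\E_r(\nu)+O(1)\qquad\text{for }\e\le r\le R,\label{scale}\\
|\F(\mu)-L_n|\le C_1\log(2+S(\mu)).\label{loj}
\end{gather}

{\rm(ii)} Suppose that $S(\mu)$ is bounded and that the $n$ cores converge. Write $\nu_0=\sum z_j\delta_{a_j}$ for the limit of $\mu$. Then all limit points of $\F(\mu)-L_n-W(\nu_0)$ lie in $\Gamma$, and
\[
\liminf S(\mu)\ge\sum_jz_j^2\,\Psi\big(-z_j^{-2}\nabla_{a_j}W(\nu_0)\big).
\]
\end{proposition}

\begin{proof}
Consider a sequence with $\tau S(\mu)\to0$; we pass to subsequences freely. If $s\ll R$ in Lemma \ref{trans}, we can choose $t$ with
\[
\max\{\tau S(\mu),\e/s\}\ll t\ll\tau/s^2 .
\]
Dividing by $t$, we conclude that \emph{$(y_j)$ is a critical point of $W_O$}.

\emph{Step 1: clusters.} Suppose $\diam I\ll\min\{R,\ell\}$. We show by induction on $\#I$ that $z_I^2=\#I$, and that the limit points of $W_{\R^2}(\sum_{I}d_i\delta_{x_i})$ lie in a finite set depending only on $\#I$. This is trivial for one core.

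Otherwise rescale by $s=\diam I$, so that $O=\R^2$. There are at least two groups $I_j$, and the inductive hypothesis applies to each. Criticality under dilations gives $\sum_{j\ne k}z_{I_j}z_{I_k}=0$. Hence $z_I^2=\sum z_{I_j}^2=\#I$.

The same identity cancels the terms in $\log s$. So the plane energy of $I$ is the sum of those of the $I_j$, plus a critical value of $W_{\R^2}$, plus $o(1)$. For fixed integer weights, $\exp(-4\pi W_{\R^2})$ is a rational function of the coordinates. It has finitely many critical values by the semialgebraic Sard theorem \cite{BCR}. This closes the induction.

\emph{Step 2: the boundary.} Suppose $s=\min_i\dO(x_i)\ll R$. Rescaling at a nearest boundary point, we obtain a critical point of $W_O$ in a Lipschitz epigraph $O$. Its weights are nonzero by Step 1. Let $\mathbf e$ be the upward unit vector, let $O_t=O+t\mathbf e\subset O$, and let $\psi,\psi_t$ be the potentials of the limit measure in $O,O_t$. Extend both by zero. By orthogonality in the Dirichlet inner product,
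\[
\int_{O\setminus O_t}|\nabla\psi|^2\le\int_O|\nabla(\psi-\psi_t)|^2=W_O(y)-W_{O_t}(y)=W_O(y)-W_O(y-t\mathbf e)=o(t).
\]
Let $\zeta_t$ be a $C/t$-Lipschitz function equal to $0$ outside $O$ and to $1$ on $O_t$. For a test function $\varphi$ supported near a boundary point, $\int\nabla\psi\cdot\nabla(\varphi\zeta_t)=0$. Thus
\[
\Big|\int\zeta_t\nabla\psi\cdot\nabla\varphi\Big|\le Ct^{-1/2}\Big(\int_{O\setminus O_t}|\nabla\psi|^2\Big)^{1/2}\to0 .
\]
So $\psi$ is harmonic across $\partial O$ and vanishes on an open set. By unique continuation $\psi\equiv0$, a contradiction.

\emph{Step 3: conclusion.} Steps 1 and 2 give the first two claims of (i), by contradiction. These claims imply $q_\nu(s)=n$ at every regular scale $s\le R$. With \eqref{FE} this proves \eqref{scale}, and $r=R$ gives \eqref{loj}.

In (ii), the cores stay away from $\partial\Om$, and the group $I_j$ converging to any one point has $z_{I_j}^2=\#I_j$. Moreover
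\[
W(\nu)=W(\nu_0)+\sum_jW_{\R^2}\Big(\sum_{i\in I_j}d_i\delta_{x_i}\Big)+o(1).
\]
Proposition \ref{cores}(ii) and Step 1 now give the finite set $\Gamma$. Finally, use Lemma \ref{trans} with $s=1$ and $t=\tau$, and optimise over the $w_j$.
\end{proof}

\section{Asymptotic dynamics}

We first describe the limit evolutions.

\begin{definition}\label{glide}
A \emph{glide evolution} is a flat continuous map $t\mapsto\mu(t)\in\A$ with the following properties.
\begin{itemize}
\item[(a)] The integer $\NN(\mu(t))$ is non-increasing.
\item[(b)] On each open interval $J$ where $\NN(\mu(t))=n$, we have $\mu(t)=\sum_{i=1}^nd_i\delta_{x_i(t)}$, with $d_i=\pm1$ and $x_i\in H^1_{\rm loc}(J;\Om)$. For every $t\in J$, an atom of weight $z$ is occupied by exactly $z^2$ of the points $x_i(t)$. For almost every $t\in J$,
\begin{equation}\label{law}
\dot x_i(t)\in\partial\Psi\big(-z^{-2}\nabla_aW(\mu(t))\big),\qquad a=x_i(t),\quad z=\mu(t)(\{a\}).
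\end{equation}
\end{itemize}
\end{definition}

By (a), there are finitely many times at which dislocations disappear. Suppose that $\mu(t_0)$ is simple, with $M$ atoms. For $t>t_0$ close to $t_0$, continuity, \eqref{mass} and (a) give $M\le|\mu(t)|\le\NN(\mu(t))\le M$. So $\mu(t)$ remains simple, and its atoms solve the inclusion of \cite{ADGP3},
\begin{equation}\label{incl}
\dot x_i\in\partial\Psi(-\nabla_{x_i}W),\qquad i=1,\dots,M,
\end{equation}
until two of them meet or one reaches $\partial\Om$. Multiple atoms correspond to equilibria of $W_{\R^2}$. The smallest consists of three equal charges at the vertices of an equilateral triangle and an opposite one at its centre.

In the following theorems $\tau\to0$ and $\sqrt\tau\le\delta\le\infty$.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{regime}
\e/\tau\to0,\qquad\min\{\delta,\sqrt\tau\,|\log\e|\}\to0 .
\end{equation}
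Let $\mu_\e(\cdot)$ be solutions of the discrete gradient flow with $\F(\mu_\e(0))\le K|\log\e|$. Up to a subsequence, $\mu_\e(t)\to\mu(t)$ in the flat norm, locally uniformly on $[0,\infty)$. The limit is a glide evolution, and
\begin{equation}\label{modulus}
\fl{\mu(t+h)-\mu(t)}\le C\sqrt{h\log(2+1/h)}\qquad\text{for }t\ge0,\ h>0.
\end{equation}
\end{theorem}

For fixed $\delta$, the second condition is not needed before collisions.

\begin{theorem}\label{local}
Let $\mu^0$ be simple with $M$ atoms, and let $0<r<\rho(\mu^0)$. Assume $\e/\tau\to0$ and $\delta\le cr$, where $c>0$ is a small constant. If $\mu_\e(0)\to\mu^0$ and $\F(\mu_\e(0))\le L_M+C$, then, up to a subsequence, $\mu_\e$ converges locally uniformly to a solution of \eqref{incl} starting from $\mu^0$, up to the first time at which $\rho(\mu(t))=r$.
\end{theorem}

By a diagonal argument, the iterated limits considered in \cite[Theorem 4.2]{ADGP3} are among these joint limits. We call data \emph{well prepared} for a simple $\mu^0$ if $\mu_\e(0)\to\mu^0$ and $\F(\mu_\e(0))-\WW(\mu^0)\to0$. They exist by Proposition \ref{expansion}.

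\begin{theorem}\label{sharp}
Both conditions in \eqref{regime} are necessary for Theorem \ref{main}, even for one well prepared dislocation. More precisely, let $\kappa>0$.
\begin{itemize}
\item[(i)] There is $c_*>0$, independent of $\kappa$, with the following property. If $\e/\tau\ge\kappa$ and the data are well prepared for a simple $\mu^0$ with $\max_j|\nabla_{a_j}W(\mu^0)|<c_*\kappa$, then $\mu_\e(t)\to\mu^0$ uniformly on $[0,\infty)$.
\item[(ii)] If $\min\{\delta,\sqrt\tau|\log\e|\}\ge\kappa$ and $a\in\Om$ is close enough to $\partial\Om$, there are well prepared data for $\delta_a$ such that $\mu_\e(t)\to0$ for every $t>0$.
\end{itemize}
\end{theorem}

\subsection{Compactness}
Assume $\e\ll\tau$. Fix a small $\eta_0\le\min\{\eta_2,1\}$. Call step $k$ \emph{good} if $\Delta_k+\Delta_{k+1}\le\eta_0$, and \emph{bad} otherwise. By \eqref{drop}, $\tau S(\mu_{k-1})\le\Delta_k$. Proposition \ref{cores}(i) and \eqref{diss} therefore give, for every step,
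\begin{equation}\label{step}
\fl{\mu_k-\mu_{k-1}}^2\le C\tau\Delta_k(1+\Delta_k+\Delta_{k+1}).
\end{equation}
In particular, a bad step has length at most $C\sqrt\tau(\Delta_k+\Delta_{k+1})$.

\begin{lemma}\label{bad}
There are at most $C|\log\tau|$ bad steps. Their total length is at most
\[
C\min\{\delta,\sqrt\tau|\log\e|\}+C\sqrt\tau|\log\tau| .
\]
\end{lemma}

\begin{proof}
Since $\sum\Delta_k\le K|\log\e|$, the total length is at most $C\sqrt\tau|\log\e|$.

By Proposition \ref{cores}(i), each interval $[\F(\mu_k),\F(\mu_{k-1})]$ meets one of the $\bar n+1$ bands $[L_n-C|\log\tau|,L_n+C|\log\tau|]$. These intervals do not overlap. So all but a bounded number of them lie inside a band, and the corresponding $\Delta_k$ sum to at most $C|\log\tau|$. This bounds the number of bad steps. The exceptional steps and their predecessors have length at most $C\delta$ each. The remaining bad steps have total length at most $C\sqrt\tau|\log\tau|$.
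\end{proof}

\begin{proposition}\label{compact}
Under the assumptions of Theorem \ref{main}, a subsequence of $\mu_\e$ converges locally uniformly to a map $\mu$ with values in $\A$ and bounded mass, which satisfies \eqref{modulus}. Moreover, there are times
\[
0=t_{\bar n}\le\dots\le t_0\le t_{-1}=\infty
\]
such that, on $J_n=(t_n,t_{n-1})$, the functions $\F(\mu_\e(t))-L_n$ converge pointwise to a non-increasing function $E$ with
\begin{equation}\label{Ebound}
|E(t)|\le C\log\big(2+1/\dist(t,\partial J_n)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $e_k$ be the distance of $\F(\mu_{k-1})$ from $\{L_0,\dots,L_{\bar n}\}$, and let $A\ge C_1\log4$. If step $k$ is good and $e_k\ge A$, then \eqref{loj} gives $\Delta_k/\tau\ge\frac12\exp(e_k/C_1)$. By \eqref{step},
\[
\tau+\fl{\mu_k-\mu_{k-1}}\le C\Delta_k\exp(-e_k/2C_1).
\]
Since $\Delta_k\le1$, we can compare the sum with an integral in the energy variable:
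\begin{equation}\label{tail}
\sum_{k\text{ good},\ e_k\ge A}\big(\tau+\fl{\mu_k-\mu_{k-1}}\big)\le C\exp(-A/2C_1).
\end{equation}

The good steps with $e_k<A$ release a total energy of at most $CA$. By \eqref{step} and the Cauchy--Schwarz inequality, those in a time interval of length $h$ have total length at most $C\sqrt{(h+\tau)A}$. Choose $A=2C_1\log(2+1/h)$ and use Lemma \ref{bad}. This gives \eqref{modulus} for $\mu_\e$, up to an error $o(1)$ which is uniform in $t$. By Lemma \ref{balls}, $\mu_\e(t)$ is within $o(1)$ of a fixed compact subset of $\A$. The Arzel\`a--Ascoli argument gives the convergence.

Along a subsequence, let $t_n\in[0,\infty]$ be the limit of the first time at which $\F(\mu_\e)\le L_{n+1/2}$. Let $t\in J_n$ have distance $h$ from $\partial J_n$. If $|\F(\mu_\e(t))-L_n|\ge A$, monotonicity of the energy shows that $e_k\ge A$ during a time at least $h-o(1)$. By \eqref{tail} and Lemma \ref{bad}, $h\le C\exp(-A/2C_1)+o(1)$. Helly's theorem now gives $E$ and \eqref{Ebound}.
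\end{proof}

\subsection{The limit evolution}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that $\mu$ is a glide evolution. Write $S_\e(t)=S(\mu_\e(t))$ and $S_*=\liminf S_\e$.

\emph{Step 1: trajectories.} Fix a compact interval $J\subset J_n$. The energy released near $J$ is bounded. Hence $\int_JS_\e\le C$, and $J$ contains a bounded number of bad steps. Along a further subsequence their times converge to a finite set $Z$. Let $J'$ be a component of $J\setminus Z$.

In a good step, both configurations satisfy \eqref{core}, and their flat distance is at most $C\sqrt{\eta_0\tau}$. For $\eta_0$ small, this is a small fraction of the separation of the cores. By \eqref{mass}, the cores can be labelled consistently, with fixed signs, throughout a run of good steps. Their number on $J'$ is $n$, as we see from \eqref{loj} at a time where $S_\e$ is bounded.

All segments of a connection realising $D_\phi(\mu_k,\mu_{k-1})$ also have length at most $C\sqrt{\eta_0\tau}$. If the old and new balls of a core are disjoint, some segment must join them, because the core has nonzero weight. Consequently,
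\begin{equation}\label{kinetic}
D_\phi(\mu_k,\mu_{k-1})\ge\sum_{i=1}^n\big(\phi(x_{i,k}-x_{i,k-1})-C\e\big)_+^2 .
\end{equation}
Since $\e\ll\tau$, the piecewise affine trajectories are bounded in $H^1$. Along a subsequence they converge to $x_i\in H^1(J';\overline\Om)$. By \eqref{drop}, \eqref{kinetic}, lower semicontinuity and Fatou's lemma,
\begin{equation}\label{EDI}
E(t')-E(t'')\ge\int_{t'}^{t''}\Big(\frac12\sum_i\phi^2(\dot x_i)+S_*\Big)\,dt\qquad\text{for }t'<t''\text{ in }J'.
\end{equation}

\emph{Step 2: multiplicities.} A nonnegative $H^1$ function $f$ with $\int f^{-2}<\infty$ has no zero on the closed interval, since $f(t)^2\le C|t-t_*|$ near a zero $t_*$. By Proposition \ref{equil}(i),
\[
\int_{J'}\dO(x_i)^{-2}\le C\liminf\int_J(2+S_\e)<\infty .
\]
So the trajectories stay in $\Om$ on $\overline{J'}$.

Let $I$ be the set of all indices whose trajectories occupy a given point at a time $t_*\in\overline{J'}$. For $t$ near $t_*$, this set has small diameter and stays away from the other points and from $\partial\Om$. If $z_I^2\ne\#I$, Proposition \ref{equil}(i) gives $\diam I\ge\theta(2+S_\e)^{-1/2}$ at the discrete level. Then $(\diam I)^{-2}$ is integrable in the limit, which contradicts $\diam I=0$ at $t_*$. Hence $z_I^2=\#I$.

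Thus $\NN(\mu(t))=n$ on $\overline{J'}$. An atom of weight $z$ contains $(z^2+z)/2$ positive and $(z^2-z)/2$ negative points. These numbers depend only on $\mu(t)$, so the trajectories can be joined at the times in $Z$. Exhausting $J_n$, we obtain the representation in Definition \ref{glide}(b).

\emph{Step 3: the law of motion.} For almost every $t\in J'$ we have $S_*(t)<\infty$. Write $\mu(t)=\sum z_j\delta_{a_j}$ and $\xi_j=-z_j^{-2}\nabla_{a_j}W(\mu(t))$. Proposition \ref{equil}(ii), along a subsequence realising $S_*(t)$, gives
\[
E(t)-W(\mu(t))\in\Gamma,\qquad S_*(t)\ge\sum_jz_j^2\Psi(\xi_j).
\]
Divide these times into finitely many sets, according to the value in $\Gamma$ and to which of the $x_i$ coincide. Consider a non-isolated point of one such set at which $E$ and all $x_i$ are differentiable. Taking difference quotients within the set, we see that all points at $a_j$ have the same velocity $v_j$, and that $E'=-\sum z_j^2\,\xi_j\cdot v_j$. Differentiating \eqref{EDI}, we obtain almost everywhere
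\[
\sum_jz_j^2\Big(\frac12\phi^2(v_j)+\Psi(\xi_j)-\xi_j\cdot v_j\Big)\le0 .
\]
By Fenchel's inequality every term vanishes. Hence $v_j\in\partial\Psi(\xi_j)$, which is \eqref{law}.

\emph{Step 4: monotonicity of $\NN$.} Let $t_*$ be a finite endpoint of a nonempty $J_n$, and let $h$ be small. By \eqref{drop}, Fatou's lemma and \eqref{Ebound}, there is $t\in J_n$ with
\[
h\le|t-t_*|\le2h,\qquad S_*(t)\le C|\log h|/h .
\]
Pass to the limit in \eqref{scale} along a subsequence realising $S_*(t)$, with $r=c\sqrt{h/|\log h|}$. The number of cores is $n$ by \eqref{loj}, so
\[
E(t)=\frac n{2\pi}\log r+\E_r(\mu(t))+O(1).
\]
By \eqref{modulus}, $\fl{\mu(t)-\mu(t_*)}\le Cr'$, where $r'=\sqrt{h|\log h|}$. Using \eqref{Elip}, we replace first $r$ by $r'$ and then $\mu(t)$ by $\mu(t_*)$. Then \eqref{EW} gives
\[
E(t)=\frac{\NN(\mu(t_*))-n}{4\pi}\,|\log h|+O(\log|\log h|).
\]
Since $E$ is non-increasing, $\NN(\mu(t_*))\ge n$ at a left endpoint and $\NN(\mu(t_*))\le n$ at a right endpoint. This proves Definition \ref{glide}(a).
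\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\mathcal K$ be the set of simple measures with $M$ atoms and $\rho\ge r$. Let $k_\e$ be the first index at which $\mu_k$ has flat distance at least $r/8$ from $\mathcal K$. For $k\le k_\e+1$ this distance is at most $r/4$, because $\delta\le cr$. Lemma \ref{balls} at scale $\min\{r/8,1\}$ and \eqref{mass} give $\F(\mu_k)\ge L_M-C$ for these $k$.

The energy released up to step $k_\e+1$ is therefore bounded. By \eqref{step}, the bad steps up to $k_\e$ have total length $O(\sqrt\tau)$. The second condition in \eqref{regime} was used only to make this length vanish. So the proof of Theorem \ref{main} applies on $[0,T)$, where $T=\lim\tau k_\e$ along a subsequence.

By equicontinuity $T>0$. If $T<\infty$, then $\mu(T-)$ has distance at least $r/8$ from $\mathcal K$, so $\rho(\mu(t))$ reaches $r$ before $T$. The discussion after Definition \ref{glide} concludes the proof.
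\end{proof}

\subsection{Optimality of the scaling}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Every nontrivial segment of a connection between elements of $X_\e$ has length at least $c\e$. Thus $D_\phi(\mu,\mu')\ge2c_*\e\fl{\mu-\mu'}$ for some $c_*>0$. By \eqref{drop},
\begin{equation}\label{friction}
\F(\mu_0)-\F(\mu_k)\ge c_*\kappa\fl{\mu_k-\mu_0}.
\end{equation}
By \eqref{diss} and $|\mu_k|\le C|\log\e|$, each step has length at most $C\sqrt\tau|\log\e|$. This tends to zero, since $\tau\le\e/\kappa$.

If the claim fails, then for a small fixed $r>0$ there are, along a subsequence, indices $k_\e$ with $\fl{\mu_{k_\e}-\mu^0}\to r$. By Lemma \ref{balls} at scale $1/|\log\e|$, a subsequence of $\mu_{k_\e}$ converges to some $\nu$ with $|\nu|\le|\mu^0|$. Hence $\nu$ is obtained by moving the atoms of $\mu^0$ by a total distance $r$. Proposition \ref{expansion}(ii) and \eqref{friction} give $W(\mu^0)-W(\nu)\ge c_*\kappa r$. For small $r$ this contradicts the bound on $\nabla W(\mu^0)$.

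(ii) Take the data from Proposition \ref{expansion}(i). Let $d=\dO(a)$ and $p=\lfloor\theta|\log\e|\rfloor$, with $\theta>0$ to be chosen. Divide the segment from $a$ to a nearest boundary point into $p+1$ equal parts. Near each of the $p$ division points choose a bond, and set $u=\pm\frac13$ at its two ends. Set $u=0$ elsewhere. Then $\mu'=\mu(u)$ consists of $p$ dipoles of length $O(\e)$, and $\F(\mu')\le Cp$. It is an admissible competitor if $d$ is small compared with $\kappa$.

Connect a positive atom of $\mu_0$ near $a$ to the positive atom of the first dipole. Connect the negative atom of each dipole to the positive atom of the next, and the last one to the boundary. The other atoms of $\mu_0$ can be connected with total length $O(\e^{3/5})$. Thus $D_\phi(\mu',\mu_0)\le Cd^2/p$, and
\[
\F(\mu_1)\le Cp+\frac{Cd^2}{p\tau}\le C\Big(\theta+\frac{d^2}{\theta\kappa^2}\Big)|\log\e| .
\]
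Choosing first $\theta$ and then $d$ small, we get $\F(\mu_k)\le L_1/2$ for all $k\ge1$. Lemma \ref{balls} gives $\sup_{k\ge1}\fl{\mu_k}\to0$.

Finally, suppose that \eqref{regime} fails. Then (i) or (ii) applies along a subsequence. In case (ii) the limit is discontinuous. For case (i), note that $W(\delta_a)\to-\infty$ as $a\to\partial\Om$. So this function is nonconstant and has an interior maximum, and there is $a$ with $0<|\nabla_aW(\delta_a)|<c_*\kappa$. The constant limit $\delta_a$ violates \eqref{incl}, because $0\in\partial\Psi(\xi)$ only for $\xi=0$.
\end{proof}

\begin{remark}
For $\delta=\infty$, or for any fixed $\delta$, condition \eqref{regime} reads $\e\ll\tau\ll|\log\e|^{-2}$. In this range the localisation is unnecessary. We do not claim uniqueness of the limit, which may already fail for glide inclusions before collisions (see \cite{BFLM,BvMM}). In the critical regime $\e/\tau\to\kappa\in(0,\infty)$, Theorem \ref{sharp} establishes pinning under small forces, but we do not identify the law of motion under larger ones.
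\end{remark}

\end{document}
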